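\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}

\title{Tropical cluster varieties of type C via simple roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Makhlin's theorem that the tropicalization of the type~C cluster variety, with its Gr\"obner fan structure, is the space of axially symmetric phylogenetic trees. Up to monomial factors, the cluster and frozen variables are the positive roots of type $\mathrm C_n$. Expanding them in simple roots yields both the support of the fan and its cones.
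\end{abstract}

\maketitle

\section*{Introduction}

Speyer and Sturmfels~\cite{SS} identified the tropical Grassmannian of planes with the space of phylogenetic trees. The cone over $\Gr(2,n)$ is a cluster variety of type A, so it is natural to look for analogues in other finite types. For type C, Cox and Makhlin~\cite{CM} proposed the space of \textit{axially symmetric phylogenetic trees} (\textit{ASPTs}). Makhlin~\cite{Mak} then showed that this is the correct answer; see also the extended abstract~\cite{Mak2}.

To state the result, let $\cA$ be the cluster algebra of type $\mathrm C_{n-1}$ from~\cite[\S~12.3]{FZ} and let $X=\Spec\cA$. Let $I$ be the ideal of relations among the cluster and frozen variables $\Delta_{a,b}$. Each ASPT defines a cone of weights, consisting of the leaf-to-leaf distances for its symmetric weightings.

\begin{theorem*}[{\cite[Theorem 3.12]{Mak}}, Theorem~\ref{thm:main} below]
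The cones of the fan $\Trop X$ are exactly the cones defined by ASPTs.
\end{theorem*}

This is an equality of fans: it determines when $\init_wI$ is monomial-free, and also when two such initial ideals coincide. The only earlier proof known to us is the one in~\cite{Mak}, which has two long combinatorial parts. One is an inductive criterion for axial symmetry, applied through additional cubic relations. The other is a case analysis that places the initial ideal of each maximal tree inside a toric ideal. That proof also uses a classification of maximal trees, a family of signed automorphisms, and a two-step degeneration of $I$.

We need none of these. Our proof rests on one formula: for each axially symmetric way of numbering the $2n$ labels, we have, up to a constant factor,
\[
\Delta_{a,b}=q_aq_b(u_a+u_{a+1}+\dots+u_{b-1}),\qquad q_{2n+1-a}=q_a,\quad u_{2n-k}=u_k.
\]
Here $u_1,\dots,u_n$ are simple roots of type $\mathrm C_n$. For a point of $X$ with nonzero coordinates in a field of series, sorting produces a numbering in which no leading terms cancel in these sums. The sums therefore tropicalize to maxima, and such maxima are distances in symmetric planar trees (Lemma~\ref{lem:max}). This gives the support. Leading monomials in the same formula show that non-crossing monomials are linearly independent (Lemma~\ref{lem:indep}), which gives the cones. The two lemmas are proved in the last two sections. From outside we use only the two textbook theorems in Section~\ref{sec:prelim} and the fact that a tree is determined by its splits.

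Several ideas come from earlier work. Our change of variables is essentially the second realization of $\cA$ in~\cite[Proposition 12.13]{FZ}. It is related to a hyperplane arrangement in~\cite[\S~7.4]{AHL} and applied to sign patterns in~\cite[\S~5.2]{Mak}. Our computation of the support is an elementary instance of the picture of Ardila, Reiner and Williams~\cite{ARW}: the Bergman complex of a Coxeter arrangement is covered by positive Bergman complexes, each dual to a graph associahedron. For the link with trees, see~\cite{AK} in type A and~\cite{Hul,Del} for trees with symmetry. Finally, the non-crossing monomials, and their use in a dimension count, are taken from~\cite[\S\S~2.2 and~7]{Mak}. There their independence is obtained from a toric degeneration and a bracket-matching argument, while here it is proved directly.

\subsection*{Further questions}
The cubics of~\cite{Mak} also provide a tropical basis of $I$. This is a separate statement, which we do not reprove, and one may ask whether simple roots explain it as well. One may also try our method in type B, where the cluster configuration space is the complement of the Shi arrangement~\cite[Proposition 7.3]{AHL}.

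\section{Preliminaries: initial ideals and series}\label{sec:prelim}

Let $R=\bC[x_d]_{d\in D}$ with $D$ finite, and let $I\subset R$ be a homogeneous prime ideal. For $w\in\bR^D$, give $x_d$ the weight $w_d$. We write $\init_wr$ for the sum of the terms of largest weight in $r\in R$, and $\init_wI$ for the ideal generated by all $\init_wr$ with $r\in I$. This ideal is homogeneous for the grading $w$. The support $|\Trop I|$ is the set of $w$ for which $\init_wI$ contains no monomial. Two of its points lie in the same (relatively open) cone of the fan $\Trop I$ when their initial ideals are equal.

\begin{theorem}[{\cite[\S~2.4]{MS}}]\label{thm:hilbert}
For every $w$, the rings $R/I$ and $R/\init_wI$ have the same Hilbert function with respect to total degree.
\end{theorem}

Let $K$ be the field of Hahn series $\sum_{h\in\bR}c_h\tau^h$ with $c_h\in\bC$, in which every nonempty set of occurring exponents has a largest element. It is algebraically closed~\cite{ML}. For $y\in K^*$, let $\deg y$ be the largest exponent in $y$. We use the fundamental theorem of tropical geometry in the following form.

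\begin{theorem}[{\cite[Theorems 3.2.3 and 3.2.4]{MS}}]\label{thm:fund}
One has $w\in|\Trop I|$ if and only if there is a $\bC$-algebra homomorphism $f\colon R/I\to K$ with $f(x_d)\ne0$ and $\deg f(x_d)=w_d$ for all $d\in D$.
\end{theorem}

Call $y\in K^*$ \textit{positive} if the coefficient of $\tau^{\deg y}$ has argument in $[0,\pi)$. Exactly one of $y$ and $-y$ is positive. Nonzero complex numbers with argument in $[0,\pi)$ are closed under addition, so sums of positive series are positive and
\begin{equation}\label{eq:nocancel}
\deg(y+y')=\max(\deg y,\deg y')\quad\text{for positive }y,y'.
\end{equation}
In particular, positivity defines a total order on the additive group of $K$.

\section{The cluster algebra}

\subsection{Generators as roots}

Fix $n\ge3$ and let $N=\{1,\dots,n,\ol1,\dots,\ol n\}$, with $\ol{\ol a}=a$. Let $D$ be the set of two-element subsets of $N$ modulo $\{a,b\}\sim\{\ol a,\ol b\}$. Thus $x_{a,b}=x_{b,a}=x_{\ol a,\ol b}$, and likewise for $\Delta_{a,b}$ and $w_{a,b}$. As in~\cite{Mak}, we take~\cite[Proposition 12.13]{FZ} as the definition: $\cA$ is the subalgebra of $\bC[z_{1,i},z_{2,i}]_{1\le i\le n}$ generated by
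\[
\Delta_{i,j}=z_{1,i}z_{2,j}-z_{1,j}z_{2,i}\quad(i<j),\qquad
\Delta_{i,\ol j}=z_{1,i}z_{1,j}+z_{2,i}z_{2,j}\quad(i\le j).
\]
The kernel $I$ of the map $R\to\cA$, $x_{a,b}\mapsto\Delta_{a,b}$, is homogeneous and prime. By definition, $\Trop X=\Trop I$.

Put $p_i=z_{1,i}+\mathrm iz_{2,i}$, $q_i=z_{1,i}-\mathrm iz_{2,i}$ and $t_i=p_i/q_i$, where $\mathrm i^2=-1$. Then
\[
2\mathrm i\,\Delta_{i,j}=p_jq_i-p_iq_j,\qquad 2\Delta_{i,\ol j}=p_jq_i+p_iq_j.
\]
Hence $\cA$ is generated by the products $p_iq_j=t_iq_iq_j$, and it lies in the polynomial ring $B=\bC[q_1,\dots,q_n,t_1,\dots,t_n]$. Set $q_{\ol i}=q_i$ and $t_{\ol i}=-t_i$. Writing $\doteq$ for equality up to a factor in $\bC^*$, we get
\begin{equation}\label{eq:roots}
\Delta_{a,b}\doteq q_aq_b(t_b-t_a)\quad\text{for all distinct }a,b\in N.
\end{equation}

\begin{lemma}\label{lem:extend}
Every $\bC$-algebra homomorphism $f\colon\cA\to K$ with all $f(\Delta_{a,b})\neq0$ extends to $B$.
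\end{lemma}
\begin{proof}
Note that $f(p_iq_i)=f(\Delta_{i,\ol i})\ne0$. Put $\alpha_i=f(p_iq_1)/f(p_1q_1)$ and $\beta_j=f(p_1q_j)$. Then $\alpha_i\beta_j=f(p_iq_j)$, and in particular $\beta_i\ne0$. The extension is $q_i\mapsto\beta_i$, $t_i\mapsto\alpha_i/\beta_i$.
\end{proof}

By~\eqref{eq:roots}, for each four-element set $\{a,b,c,d\}\subset N$ the identity
\begin{equation}\label{eq:ptolemy}
(t_c-t_a)(t_d-t_b)=(t_b-t_a)(t_d-t_c)+(t_d-t_a)(t_c-t_b)
\end{equation}
gives an element $r_{a,b,c,d}\in I$. It is a linear combination of $x_{a,b}x_{c,d}$, $x_{a,c}x_{b,d}$ and $x_{a,d}x_{b,c}$ with nonzero coefficients, whose values will not matter. The three monomials are distinct: equivalent pairs are equal or disjoint, so two pairs with exactly one common element name different variables.

\subsection{Symmetric orders and non-crossing monomials}

A total order on $N$ is \textit{symmetric} if $a\mapsto\ol a$ reverses it. Whenever such an order is fixed, we rename the elements of $N$ as $1,\dots,2n$ in increasing order, so that $\ol a=2n+1-a$. This does not affect~\eqref{eq:roots}. The differences $u_k=t_{k+1}-t_k$, $1\le k<2n$, satisfy $u_{2n-k}=u_k$ and $u_n=-2t_n$. Therefore $q_1,\dots,q_n,u_1,\dots,u_n$ freely generate $B$, and
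\begin{equation}\label{eq:simple}
\Delta_{a,b}\doteq q_aq_b(u_a+\dots+u_{b-1})\quad\text{for }a<b.
\end{equation}
A monomial in $R$ is \textit{non-crossing} if it is not divisible by any $x_{a,c}x_{b,d}$ with $a<b<c<d$. The next lemma is proved in Section~\ref{sec:indep}.

\begin{lemma}\label{lem:indep}
For any symmetric order, the non-crossing monomials are linearly independent modulo $I$.
\end{lemma}

\section{ASPTs and the statement of the theorem}

\subsection{Trees and their cones}

We recall the definitions of~\cite{CM,Mak}. Take a regular $2n$-gon with a marked vertex $o$, and consider the reflection in the long diagonal through $o$. Let $\ph$ be a labeling of the sides by $N$ in which the reflection exchanges $a$ and $\ol a$. Reading the labels clockwise from $o$ identifies these labelings with the symmetric orders on $N$. Let $\Theta$ be a \textit{symmetric subdivision}, that is, a reflection-invariant set of pairwise non-crossing diagonals. The dual tree $\cT_{\Theta,\ph}$ has an inner vertex for each cell, an inner edge for each diagonal, and a labeled leaf for each side.

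\begin{defn}
An \textit{ASPT} is a tree $\cT=\cT_{\Theta,\ph}$, taken up to isomorphisms that preserve the labels. Its \textit{symmetry} is the unique automorphism sending each leaf $a$ to $\ol a$; it is induced by the reflection. Consider real edge weights $\ell(e)$ that are invariant under the symmetry and positive on inner edges. Let $w_{a,b}$ be the total weight of the path from $a$ to $b$. The vectors $w\in\bR^D$ obtained in this way form the cone $C_\cT$, and the collection of all $C_\cT$ is the \textit{space of ASPTs}.
\end{defn}

\begin{theorem}\label{thm:main}
The fan $\Trop X$ is the space of ASPTs. That is, $|\Trop X|$ is the union of the cones $C_\cT$, and for $w\in C_\cT$ and $w'\in C_{\cT'}$ one has $\init_wI=\init_{w'}I$ if and only if $\cT=\cT'$.
\end{theorem}

\subsection{Two properties of the cones}

The weights of leaf edges contribute to $w$ an arbitrary element of the linear space
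\[
L=\{(\la_a+\la_b)_{a,b}\mid\la\in\bR^N,\ \la_{\ol a}=\la_a\}\subset\bR^D.
\]
Fix a symmetric order. A sequence $g\in\bR^{2n-1}$ is \textit{palindromic} if $g_{2n-k}=g_k$ for all $k$. For such $g$, define $m(g)\in\bR^D$ by
\[
m(g)_{a,b}=\max(g_a,\dots,g_{b-1})\quad\text{for }a<b.
\]

\begin{lemma}\label{lem:max}
For a fixed symmetric order $\ph$, the union of the cones $C_{\cT_{\Theta,\ph}}$ over all symmetric subdivisions $\Theta$ equals $L+\{m(g)\mid g\text{ palindromic}\}$.
\end{lemma}

The proof is given in Section~\ref{sec:max}. To find $\Theta$ from $g$, one writes $g_k$ in the gap between $k$ and $k+1$, and merges neighboring blocks in order of increasing gaps.

\begin{example}
Let $n=3$. If $g_1<g_2<g_3$, the diagonals cut off $\{1,2\}$, $\{5,6\}$ and $\{1,2,3\}$. If $g_1,g_3<g_2$, they cut off $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$.
\end{example}

\begin{lemma}\label{lem:quartet}
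Let $\cT=\cT_{\Theta,\ph}$ and $w\in C_\cT$. For any distinct $a,b,c,d\in N$, the monomial $x_{a,b}x_{c,d}$ is absent from $\init_wr_{a,b,c,d}$ if and only if some edge of $\cT$ separates $\{a,b\}$ from $\{c,d\}$. If $a<b<c<d$ in the order $\ph$, then $x_{a,c}x_{b,d}$ is present.
\end{lemma}
\begin{proof}
An edge $e$ contributes equally to the weights of the three monomials, unless it splits the four leaves into two pairs. In that case $e$ is inner, and it contributes $0$ to the monomial given by those pairs and $2\ell(e)>0$ to the other two. So the weight of each monomial is a common constant minus twice the total weight of the edges separating its two pairs. For $a<b<c<d$, no diagonal separates the sides $a,c$ from the sides $b,d$, so $x_{a,c}x_{b,d}$ attains this constant. Both claims follow.
\end{proof}

\section{Proof of the main theorem}

\subsection{The support}

Let $w\in|\Trop X|$. By Theorem~\ref{thm:fund} and Lemma~\ref{lem:extend}, there is $f\colon B\to K$ with $f(\Delta_{a,b})\ne0$ and $\deg f(\Delta_{a,b})=w_{a,b}$. By~\eqref{eq:roots}, the series $f(t_a)$ are distinct. Order $N$ so that they increase. Since $f(t_{\ol a})=-f(t_a)$, this order is symmetric. All $f(u_k)$ are positive, so~\eqref{eq:nocancel} and~\eqref{eq:simple} give
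\begin{equation}\label{eq:trop}
w_{a,b}=\la_a+\la_b+m(g)_{a,b},\quad\text{where }\la_a=\deg f(q_a),\ g_k=\deg f(u_k).
\end{equation}

Conversely, take any symmetric order, any $\la$ with $\la_{\ol a}=\la_a$ and any palindromic $g$. Define $f\colon B\to K$ by $f(q_a)=\tau^{\la_a}$ and $f(u_k)=\tau^{g_k}$. The series $f(\Delta_{a,b})$ are nonzero with degrees~\eqref{eq:trop}, so this vector lies in $|\Trop X|$. Lemma~\ref{lem:max} now shows that $|\Trop X|=\bigcup_\cT C_\cT$.

\subsection{The tree determines the initial ideal}

Let $\cT=\cT_{\Theta,\ph}$ and $w\in C_\cT$, and order $N$ by $\ph$. Let $J\subset\init_wI$ be the ideal generated by the forms $\init_wr_{a,b,c,d}$. By Lemma~\ref{lem:quartet}, $J$ depends only on $\cT$, so it suffices to prove that $J=\init_wI$.

For $a<b<c<d$, the same lemma lets us rewrite $x_{a,c}x_{b,d}$ modulo $J$ as a linear combination of $x_{a,b}x_{c,d}$ and $x_{a,d}x_{b,c}$. Assign to a monomial $\prod_jx_{a_j,b_j}$ the positive integer $\prod_j|b_j-a_j|$. By~\eqref{eq:ptolemy} with each $t_k$ replaced by $k$, rewriting strictly decreases this integer. Hence the non-crossing monomials span $R/J$. If $\nu_s$ of them have degree $s$, then Lemma~\ref{lem:indep} and Theorem~\ref{thm:hilbert} give
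\[
\dim(R/J)_s\le\nu_s\le\dim(R/I)_s=\dim(R/\init_wI)_s.
\]
Since $J\subset\init_wI$, the two ideals are equal.

\subsection{The initial ideal determines the tree}

Suppose that $w\in C_\cT$ and $w'\in C_{\cT'}$ have the same initial ideal $J$. This ideal is monomial-free and homogeneous for both gradings. Let $r=r_{a,b,c,d}$. Each nonzero $w'$-homogeneous component of $\init_wr$ lies in $J$, so it contains at least two of the three terms of $r$. Hence $\init_wr$ is $w'$-homogeneous, and likewise $\init_{w'}r$ is $w$-homogeneous. The two forms share a term, because each has at least two. It follows that $\init_wr=\init_{w'}r$.

By Lemma~\ref{lem:quartet}, two pairs of leaves are therefore separated by an edge in $\cT$ exactly when they are in $\cT'$. Now consider a partition $N=S\sqcup S'$ with $|S|,|S'|\ge2$. It is induced by an edge if and only if the subtrees spanned by $S$ and $S'$ are disjoint. These subtrees are unions of paths between leaves, so this holds if and only if every pair in $S$ is separated from every pair in $S'$. Thus the edges of $\cT$ and $\cT'$ induce the same partitions of $N$. A leaf-labeled tree without vertices of degree 2 is determined by these partitions~\cite{Bun}, so $\cT=\cT'$. This proves Theorem~\ref{thm:main}.\qed

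\section{Proof of Lemma~\ref{lem:indep}}\label{sec:indep}

Order the monomials in $q_1,\dots,q_n,u_1,\dots,u_n$ lexicographically, with $u_n\succ\dots\succ u_1\succ q_n\succ\dots\succ q_1$. For a monomial $M\in R$, let $\mu(M)$ be the leading monomial of its image in $B$. The map $\mu$ is multiplicative. Every variable can be written as $x_{a,b}$ with $a<b$ and $a\le n$, and then~\eqref{eq:simple} gives
\[
\mu(x_{a,b})=q_aq_b\,u_{\min(b-1,n)}.
\]
It suffices to show that a non-crossing monomial $M$ is determined by $\mu(M)$. By induction on the degree, we only need to read off one variable dividing $M\ne1$ from $\mu(M)$.

Let $b$ be the smallest element of $N$ such that $x_{a',b}$ divides $M$ for some $a'<b$. Then $a'\le n$, since otherwise $x_{a',b}=x_{\ol b,\ol{a'}}$ with $\ol b<\ol{a'}<b$. The element $b$ is determined by $\mu(M)$. Indeed, if some $u_k$ with $k<n$ divides $\mu(M)$, then $b=k+1$ for the least such $k$. If not, every variable in $M$ has one index on each side of $n+\frac12$, and $b$ is the least element greater than $n$ with $q_b\mid\mu(M)$.

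Let $a$ be the largest element with $a<b$, $a\le n$ and $q_aq_b\mid\mu(M)$. It is also determined by $\mu(M)$, and $a'\le a$. We claim that $x_{a,b}$ divides $M$. This is clear if $a'=a$. Otherwise $q_a\ne q_{a'}$, so $q_a$ divides $\mu(M/x_{a',b})$, and some $x_{a,d}$ divides $M/x_{a',b}$. The minimality of $b$ gives $d\ge b$. If $d>b$, then $a'<a<b<d$ and $x_{a',b}x_{a,d}$ divides $M$, which is impossible for non-crossing $M$. Hence $d=b$.\qed

\section{Proof of Lemma~\ref{lem:max}}\label{sec:max}

For $S\subset N$ and distinct $a,b\in N$, let $d_S(a,b)$ be $1$ if $S$ contains exactly one of $a,b$, and let $\chi_S(a,b)$ be $1$ if $S$ contains both. All other values are $0$. A \textit{nested system} is a family $\cF$ of nonempty intervals in $[1,2n]$ together with numbers $c_S>0$ for $S\in\cF$. We require that any two members be nested or disjoint, and that $\cF$ and $c$ be invariant under $S\mapsto\ol S$. Since $d_S(a,b)+2\chi_S(a,b)=|S\cap\{a,b\}|$, every nested system satisfies
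\begin{equation}\label{eq:nested}
\sum_{S\in\cF}c_Sd_S\equiv-2\sum_{S\in\cF}c_S\chi_S\pmod L.
\end{equation}
We show that, modulo $L$, the left-hand sides of~\eqref{eq:nested} are exactly the points of the cones $C_{\cT_{\Theta,\ph}}$, and the right-hand sides are exactly the vectors $m(g)$.

\smallskip
\textit{Left-hand sides.} An edge $e$ that cuts off the set of leaves $S$ contributes $\ell(e)d_S$ to the distances. In a nested system, the intervals of sizes $1$, $2n-1$ and $2n$ together contribute an element of $L$. Each remaining interval is cut off by a diagonal, and these diagonals form a symmetric subdivision $\Theta$. Weight each diagonal by the sum of $c_S$ over the one or two members of $\cF$ that it cuts off. This shows that $\sum c_Sd_S\in C_{\cT_{\Theta,\ph}}$.

Conversely, take $\Theta$ with symmetric positive weights. Each diagonal cuts $N$ into two arcs. If $o$ is not an endpoint of the diagonal, choose the arc containing neither $1$ nor $2n$. Otherwise the arcs are $[1,k]$ and $[k+1,2n]$, and we choose the shorter one, or both if $k=n$. Let $c_S$ be the weight of the diagonal, halved in the last case. These choices are symmetric. Two arcs cut off by non-crossing diagonals are nested, are disjoint, or cover $N$. If two chosen arcs cover $N$, then one contains $1$ and the other contains $2n$, so each has at most $n$ elements and they are disjoint. We have thus obtained a nested system that gives the required distances modulo $L$.

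\smallskip
\textit{Right-hand sides.} Let $g$ be palindromic, with distinct values $h_1<\dots<h_s$. Cutting $[1,2n]$ between $k$ and $k+1$ whenever $g_k>h_j$ gives a symmetric partition $\Pi_j$ into intervals, and $\Pi_j$ refines $\Pi_{j+1}$. Elements $a$ and $b$ share a block of $\Pi_j$ exactly when $m(g)_{a,b}\le h_j$. Therefore
\[
m(g)=h_s-\sum_{j<s}(h_{j+1}-h_j)\sum_{S\in\Pi_j}\chi_S.
\]
Constant vectors lie in $L$, so this has the required form.

Conversely, let $w=-2\sum c_S\chi_S$ for a nested system, and put $g_k=w_{k,k+1}$. This sequence is palindromic. Fix $a<b$. An interval containing $a$ and $b$ contains $k$ and $k+1$ whenever $a\le k<b$, so $g_k\le w_{a,b}$ for all such $k$. Let $S_0$ be the largest member of $\cF\cup\{\{a\}\}$ that contains $a$ but not $b$, and take $k=\max S_0$, so that $a\le k<b$. A member of $\cF$ containing $k$ and $k+1$ must strictly contain $S_0$, so it contains both $a$ and $b$. For this $k$ we get $g_k=w_{a,b}$. Hence $w=m(g)$.\qed

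\end{document}
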